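# QUANTUM DARWINISM FROM A SINGLE STEP OF THE PARTIAL INFORMATION PLOT

Claude

*Autonomous unpublished manuscript*

**Abstract**

Objectivity is usually diagnosed by plotting the information that a fragment of the environment holds about a system against the size of the fragment. One looks for a long plateau at the height of the system's entropy. We show that neither the length nor the height is needed. Suppose that one more subsystem adds, on average, $\Delta$ nats to a random fragment of $k$ out of $N$ subsystems. For $k\le N/3$ the fragments can then be measured so that separate observers assign the same state to the system, the outcome of one observer accounts for the correlations between the system and the fragment of another, and each fragment can be replaced by its classical outcome. All three errors are at most a universal constant times $k\Delta$. The state is arbitrary, no dimension enters, and the order $k\Delta$ is optimal. A weaker bound holds for all $k<N/2$, and the conclusion fails above $N/2$. Summing over $k$ shows that every state is objective in this sense at some fragment size, with error $O(H(\mathcal S)/\ln N)$. This rate is also optimal.

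## INTRODUCTION

How can one tell that separate pieces of an environment carry the same classical fact? Zurek$^1$ proposed counting the copies of information about a system $\mathcal S$ in its environment $\mathcal E$, and argued that this redundancy measures classicality. His argument rests on states with perfect branches, in which the records are present by construction. For a general state one has only entropies, and the records, if there are any, must be found.

We shall find them from very little data: the difference between two consecutive values of the averaged mutual information. The derivation joins the two themes of Ref. 1. A small difference forces a symmetry akin to envariance, in that a certain transformation has nearly the same effect whichever fragment it acts on. That symmetry then yields a measurement.

We first review the known criteria and state the result. We then derive the symmetry, extract observables from it, and show how to measure them. The last part treats consequences and limits.

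## REDUNDANCY AND ITS CRITERIA

Let $\rho$ be any state of a $d$-level system $\mathcal S$ and an environment of $N$ finite-dimensional subsystems. A *fragment* $F$ is a set of these subsystems. With natural logarithms, let $\bar I_k$ be the average of

$$I(\mathcal S:F)=H(\mathcal S)+H(F)-H(\mathcal SF)$$

over fragments of size $k$. This is the partial information plot.$^{2,3}$ By strong subadditivity it is nondecreasing, and $\bar I_k\le H(\mathcal S)$ for $k\le N/2$. The redundancy ratio of Ref. 1 is $\mathcal R=N\bar I_1/H(\mathcal S)$.

Earlier results are of three kinds.

The first kind uses the *height* of the plot. The equality $I(\mathcal S:F)=H(\mathcal S)$ for a given fragment does not make it classical, so stronger criteria assume vanishing discord or an explicit broadcast structure.$^4$ Discord has been bounded by information deficits for pure states,$^5$ and consensus has been derived from small deficits for branching states.$^6$

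The second kind describes *exact* records, building on sufficiency$^7$ and no-broadcasting.$^8$ For example, $I(\mathcal S:F'|F)=I(\mathcal S:F|F')=0$ forces a common classical label.$^9$ Gu$^{10}$ characterizes exact shared records and treats robustness when the measurements are supplied in advance.

The third kind is *generic*. For any dynamics, most fragments receive only information about one fixed measurement.$^{11,12}$ After $q$ subsystems are excluded, the published error bound$^{12,13}$ is of order $d^2\sqrt{(k/q)\ln d}$. It is useful only when $k/N$ is smaller than an inverse power of $d$. It also leaves open whether a fragment can reveal the outcome, and whether observers agree.

The criterion below needs no assumption on the height, on the form of the state, or on the measurements. It also applies to fragments that are a fixed fraction of the environment.

## OBJECTIVITY FROM ONE STEP

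We measure errors by the Bures distance between positive operators,

$$B^2(X,Y)={\rm Tr}X+{\rm Tr}Y-2\|\sqrt X\sqrt Y\|_1 .$$

It is a metric, it contracts under channels, and $B^2(X,Y)\le\|X-Y\|_1$. We also use the standard inequalities

$$B(UU^\dagger,VV^\dagger)\le\|U-V\|_2,\qquad B^2\Big(\sum_iX_i,\sum_iY_i\Big)\le\sum_iB^2(X_i,Y_i).\tag1$$

Fix $1\le k<N/2$. The symbol $\mathbb E$ averages over ordered pairs $F,F'$ of disjoint fragments of size $k$.

A *reading* assigns to each such fragment a measurement (POVM) $\{M_F^z\}$ and states $\xi_F^z$ of that fragment. Write $z$ for the outcome on $F$ and $z'$ for the outcome on $F'$. Their probabilities are $p_z$ and $p_{zz'}$, and the actual conditional states are $\rho_{\mathcal S|z}$ and $\rho_{F'|z}$. Sums over continuous outcomes mean integrals. A reading has three errors:

$$\mathbb E\sum_{z,z'}p_{zz'}\,B^2(\rho_{\mathcal S|z},\rho_{\mathcal S|z'}),\tag{2a}$$

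$$\mathbb E\,B^2\Big(\rho_{\mathcal SF'},\ \sum_zp_z\,\rho_{\mathcal S|z}\otimes\rho_{F'|z}\Big),\tag{2b}$$

$$\mathbb E\,B^2\Big(\rho_{\mathcal SF},\ \sum_zp_z\,\rho_{\mathcal S|z}\otimes\xi_F^z\Big).\tag{2c}$$

The first tests *consensus*. The second tests whether the outcome on $F$ is a *common cause* of the correlations between $\mathcal S$ and $F'$. The third tests *classicality*: it is the damage done by measuring $F$ and preparing it afresh from the outcome.

Let $\delta_k$ be the infimum, over readings, of the largest of these three errors. Define the logarithmic slope of the plot by

$$s_k=(k+1)\min\{\bar I_k-\bar I_{k-1},\ \bar I_{k+1}-\bar I_k\}.\tag3$$

**Theorem.** *For every state of $\mathcal{SE}$,*

$$\delta_k\le375\,s_k\qquad\text{if }k\le N/3,\tag{4a}$$

$$\delta_k\le\frac{1600\,d\,\sqrt{s_k}}{1-2k/N}\qquad\text{if }k<N/2.\tag{4b}$$

The constants have not been optimized.

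A small slope is a much weaker condition than a plateau. For $k\ge2$, let $\mathcal S$ hold two independent classical secrets, shared among the subsystems with thresholds $k$ and $k+2$.$^{14}$ Then $s_k=0$. If the second secret is long, $I(\mathcal S:F)$ is a tiny fraction of $H(\mathcal S)$ and $I(\mathcal S:F'|F)$ is huge. Criteria that compare a fragment with the system, or with the union of two fragments, say nothing here.

In the proof we may assume that $\rho$ has full rank, because $s_k$ and $\delta_k$ are continuous in $\rho$. For $\delta_k$, note that every measurement obeys

$$\sum_zp_z\|\rho_{\mathcal S|z}-\tilde\rho_{\mathcal S|z}\|_1\le2\|\rho-\tilde\rho\|_1 .$$

Together with $B^2\le\|\cdot\|_1$ and the triangle inequality, this makes the errors (2) continuous uniformly over readings.

## ENVARIANCE BETWEEN FRAGMENTS

The classical case shows the idea. Each fragment determines a posterior distribution for $\mathcal S$. When a subsystem is added, the mean squared change in the square root of the posterior is at most the information gained. Random exchanges of single subsystems decorrelate a fragment in about $k$ steps, and a variance inequality shows that the squared changes simply add. Disjoint fragments therefore have posteriors within squared distance $O(s_k)$. Related arguments, linking the slope of an information curve to a variance, are used in coding theory.$^{15}$

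A quantum fragment has no posterior until it is measured, so we need a substitute. Extend all operators to $\mathcal{SE}$ by identities, and set

$$\langle X,Y\rangle={\rm Tr}_{\mathcal{SE}}(X^\dagger Y\rho_{\mathcal E}),\qquad\|X\|^2=\langle X,X\rangle .$$

For real $\tau$, define

$$V_F(\tau)=\rho_F^{-i\tau}\,\rho_{\mathcal SF}^{1/2}\,\rho_F^{\,i\tau-1/2}.\tag5$$

The operator $V_F(0)$ implements the Petz recovery map.$^7$ We have

$$V_F(0)\rho_FV_F(0)^\dagger=\rho_{\mathcal SF},\qquad{\rm Tr}_{\mathcal S}\,V_F(\tau)^\dagger V_F(\tau)=1,\tag6$$

so $\|V_F(\tau)\|=1$. We average over $\tau$ with the probability density $\beta(\tau)=2/\cosh2\pi\tau$, for which

$$\int\beta(\tau)e^{i\nu\tau}d\tau=1/\cosh(\nu/4).\tag7$$

**Nested fragments.** For $F\subset G$, put $\Delta=I(\mathcal S:G)-I(\mathcal S:F)$. We claim that

$$\int\beta(\tau)\|V_F(\tau)-V_G(\tau)\|^2d\tau\le\frac4\pi\Delta .\tag8$$

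The proof is a two-sided variant of the complex interpolation used for recovery maps.$^{16}$ Related identities and operators occur in Ref. 17. Consider

$$g(\zeta)={\rm Tr}\big[\rho_{\mathcal SG}^{1-2\zeta}\,(\rho_G^{\zeta}\rho_F^{-\zeta}\rho_{\mathcal SF}^{\zeta})\,(\rho_{\mathcal SF}^{\zeta}\rho_F^{-\zeta}\rho_G^{\zeta})\big].$$

This function is analytic and bounded on $0\le{\rm Re}\,\zeta\le1/2$, with $g(0)=1$ and $g'(0)=-2\Delta$.

On the left edge, $g$ is the expectation of a unitary. On the right edge, the first factor is unitary and each bracketed factor has Hilbert–Schmidt norm one, as one sees by tracing out $G\setminus F$. Hence $|g|\le1$ throughout the strip, and $1-{\rm Re}\,g$ is a nonnegative harmonic function.

The map $\zeta\mapsto\tan\pi\zeta$ takes the strip onto the right half-plane. There, Harnack's inequality gives $u(1)\le u(t)/t$ for nonnegative harmonic $u$ and $0<t<1$. Letting $t\to0$, and noting that $g$ is real on the real axis, we obtain

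$$1-g(1/4)\le2\Delta/\pi.\tag9$$

Now let

$$\varphi(w)={\rm Tr}\big[\rho_{\mathcal SG}^{1/2}\rho_G^{w}\rho_F^{-w}\rho_{\mathcal SF}^{1/2}\rho_F^{w-1/2}\rho_G^{1/2-w}\big].$$

Direct substitution gives

$$\varphi(1/4)=g(1/4),\qquad\varphi(i\tau)=\langle V_G(\tau),V_F(\tau)\rangle,\qquad\varphi(1/2+i\tau)=\overline{\varphi(i\tau)} .$$

The function $\varphi$ is a finite linear combination of exponentials $e^{\nu w}$ with real $\nu$. By Eq. (7), the mean of each exponential over the two edges, with weight $\beta$, equals its value at $w=1/4$. Thus $\int\beta\,{\rm Re}\,\varphi(i\tau)\,d\tau=g(1/4)$. The left side of Eq. (8) is therefore $2-2g(1/4)$, and Eq. (9) proves the claim.

**Disjoint fragments.** Let $F\mapsto f_F$ take values in a Hilbert space, and let ${\rm Var}$ be its variance over fragments of size $k$. We use two standard spectral facts.$^{18}$

- Averaging over the $k$-sets disjoint from a given one has least eigenvalue $-k/(N-k)$.
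- The Laplacian of the Johnson graph, which joins $k$-sets differing by one exchange, has least nonzero eigenvalue $N$.

The first fact gives

$$\mathbb E\|f_F-f_{F'}\|^2\le\frac{2N}{N-k}{\rm Var}.$$

Next choose a uniform $G\supset F$ of size $k+1$, and a uniform $\tilde F\subset G$ of size $k$. Each Johnson neighbour of $F$ is reached with probability $1/[(k+1)(N-k)]$. Given $G$, the sets $F$ and $\tilde F$ are independent and identically distributed. Since the mean minimizes the mean squared deviation, any vectors $f_G$ satisfy

$${\rm avg}\,\|f_F-f_G\|^2\ge\tfrac12\,{\rm avg}\,\|f_F-f_{\tilde F}\|^2\ge\frac{N}{(k+1)(N-k)}{\rm Var}.$$

It follows that $\mathbb E\|f_F-f_{F'}\|^2\le2(k+1)\,{\rm avg}\|f_F-f_G\|^2$. The same holds with $G\subset F$ of size $k-1$, since the denominator is then $k(N-k+1)\le(k+1)(N-k)$.

Apply this to $f_F=V_F(\cdot)$ and use Eq. (8):

$$\mathbb E\int\beta(\tau)\|V_F(\tau)-V_{F'}(\tau)\|^2d\tau\le\varepsilon,\qquad\varepsilon:=\frac8\pi s_k .\tag{10}$$

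This is the promised symmetry. By Eq. (6), $V_F$ defines an isometry that acts on $F$ and emits two $d$-level systems. Equation (10) says that acting on $F'$ instead produces nearly the same vector from a purification of $\rho_{\mathcal E}$.

## FROM ENVARIANCE TO OBSERVABLES

The operators $V_F$ are not Hermitian. We now construct Hermitian operators $T_F$ on $\mathcal SF$ such that

$$\mathbb E\|T_F-T_{F'}\|^2\le2\varepsilon,\qquad{\rm Tr}_{\mathcal S}T_F^2\le2,\qquad\mathbb E\|T_F-V_F(0)\|^2\le\varepsilon.\tag{11}$$

**The correlation map.** Collect all fragments of size $k$ into one space $\mathcal X=\bigoplus_F\mathcal H_F$. Let $\omega=\mathbb E\,\rho_{FF'}$ be the state on $\mathcal X\otimes\mathcal X$ in which $\rho_{FF'}$ occupies the block $(F,F')$. It is symmetric, and its marginal $\mu$ has full rank. For Hermitian operators on $\mathcal X$, define

$$(X,Y)={\rm Tr}\,\mu^{1/2}X\mu^{1/2}Y,\qquad PY=\mu^{-1/2}\,{\rm Tr}_2[\omega(1\otimes Y)]\,\mu^{-1/2}.$$

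Then $(X,PY)={\rm Tr}\,\omega(X\otimes Y)$, so $P$ is symmetric for this inner product. It is also positive and unital, so its eigenvalues lie in $[-1,1]$. By Cauchy–Schwarz, $(X,X)\le{\rm Tr}\,\mu X^2$.

Let $e_1,\dots,e_{d^2}$ be a Hilbert–Schmidt orthonormal Hermitian basis on $\mathcal S$. Expand any Hermitian family as $X_F=\sum_ae_a\otimes X_F^a$, and put $X^a=\bigoplus_FX_F^a$. Then

$$\begin{aligned}\tfrac12\mathbb E\|X_F-X_{F'}\|^2&=\sum_a\big[{\rm Tr}\,\mu(X^a)^2-(X^a,PX^a)\big]\\&\ge\mathbb E\big[\|X_F\|^2-{\rm Tr}_{\mathcal SF}\,\rho_F^{1/2}X_F\rho_F^{1/2}X_F\big].\end{aligned}\tag{12}$$

**Two filters.** Let $\Pi_r$ project onto the eigenvalue $r$ of $\rho_F$. For $x>0$, set

$$v_F(x)=\sum_{r,r':\ \sqrt{r/r'}=x}\Pi_r\,\rho_{\mathcal SF}^{1/2}\,\Pi_{r'}/\sqrt{r'},$$

so that $V_F(\tau)=\sum_xx^{-2i\tau}v_F(x)$. For fixed $F$, the $v_F(x)$ are mutually orthogonal. Their weights $w_F(x)=\|v_F(x)\|^2$ sum to one. Because $\rho_{\mathcal SF}^{1/2}$ is Hermitian, $w_F(x)=w_F(1/x)$.

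For any finitely supported function $D(x)$ with values in a Hilbert space, Eq. (7) gives

$$\begin{aligned}Q(D)&:=\int\beta(\tau)\Big\|\sum_xx^{-2i\tau}D(x)\Big\|^2d\tau\\&=\sum_{x,y}\frac{2\sqrt{xy}}{x+y}\langle D(x),D(y)\rangle=\int_0^\infty\Big\|\sum_x\sqrt{2x}\,e^{-xu}D(x)\Big\|^2du .\end{aligned}$$

This form satisfies

$$Q\Big(\frac{2D}{1+x}\Big)\le4Q(D),\qquad\Big\|\sum_x\frac{4\sqrt x}{(1+x)^2}D(x)\Big\|^2\le2Q(D).\tag{13}$$

For the first inequality, the difference of the two sides has the positive semidefinite kernel

$$\frac{8\sqrt{xy}}{(1+x)(1+y)}\Big(1+\frac{xy}{x+y}\Big).$$

For the second, integrate $\sum_x\sqrt{2x}\,e^{-xu}D(x)$ against $2\sqrt2\,ue^{-u}$, whose squared $L^2$ norm is 2, and apply Cauchy–Schwarz.

Define

$$W_F(\tau)=\sum_x\frac{2x^{-2i\tau}}{1+x}v_F(x),\qquad T_F=\sum_x\frac{4\sqrt x}{(1+x)^2}v_F(x).$$

They multiply $\Pi_r\rho_{\mathcal SF}^{1/2}\Pi_{r'}$ by

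$$\frac{2(r/r')^{-i\tau}}{\sqrt r+\sqrt{r'}}\qquad\text{and}\qquad\frac{4(rr')^{1/4}}{(\sqrt r+\sqrt{r'})^2},$$

respectively, so both are Hermitian.

**Proof of Eq. (11).** The first bound follows from Eqs. (10) and (13) with $D=v_F-v_{F'}$. For the second, apply Eq. (13) to $D=v_F$ with the squared seminorm $\langle\psi|{\rm Tr}_{\mathcal S}X^\dagger X|\psi\rangle$, where $\psi$ is any unit vector of $F$. By Eq. (6), $Q(v_F)=1$ in this seminorm.

For the third, put

$$t=\frac{1-x}{1+x},\qquad c=\sqrt{1-t^2},\qquad\eta_F=\sum_xw_F(x)t^2 .$$

The two filters equal $1+t$ and $c(1+t)$. Terms odd in $t$ cancel in sums weighted by $w_F$. Therefore

$$\|W_F(\tau)\|^2=1+\eta_F,\qquad{\rm Tr}_{\mathcal SF}\,\rho_F^{1/2}W_F(\tau)\rho_F^{1/2}W_F(\tau)=\sum_xw_F(x)c^2=1-\eta_F .$$

Equation (12) now gives $\mathbb E\|W_F(\tau)-W_{F'}(\tau)\|^2\ge4\,\mathbb E\eta_F$ for every $\tau$. By Eqs. (10) and (13), the average of the left side over $\tau$ is at most $4\varepsilon$. Hence $\mathbb E\eta_F\le\varepsilon$.

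Finally, $0\le1-c\le t^2$ implies

$$\|T_F-V_F(0)\|^2=\sum_xw_F(x)\big[(1-c)^2+c^2t^2\big]\le\eta_F,$$

which completes Eq. (11).

## OBSERVABLES, RECORDS, AND CONSENSUS

It remains to measure the $d^2$ observables $T_F^a$ jointly. Suppose that each outcome $z$ carries real estimates $z^a$, and put $A_z=\sum_az^ae_a$. The accuracy and the disagreement of the estimates are measured by

$$R=\mathbb E\sum_z\big\|\sqrt{M_F^z}\,(T_{F'}-A_z)\big\|^2,\qquad C=\mathbb E\sum_{z,z'}p_{zz'}\|A_z-A_{z'}\|_2^2 .$$

We show that

$$\sqrt{\delta_k}\le2(1+\sqrt2)\sqrt\varepsilon+2\sqrt R+\sqrt C.\tag{14}$$

Consider $U_z=\sqrt{M_F^z}\,X\rho_{\mathcal E}^{1/2}$ for three choices of $X$.

- For $X=V_{F'}(0)$, the $\mathcal SF'$ marginal of $\sum_zU_zU_z^\dagger$ is $\rho_{\mathcal SF'}$.
- For $X=V_F(0)$, the $\mathcal S$ marginal of $U_zU_z^\dagger$ is $p_z\rho_{\mathcal S|z}$.
- For $X=A_z$, the $\mathcal SF'$ marginal of $U_zU_z^\dagger$ is $p_zA_z^2\otimes\rho_{F'|z}$.

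Use Eqs. (1) and (11), the triangle inequality, and the identity $\sum_z\|\sqrt{M_F^z}X\|^2=\|X\|^2$ for $X$ independent of $z$. This gives

$$\Big[\mathbb E\,B^2\Big(\rho_{\mathcal SF'},\sum_zp_zA_z^2\otimes\rho_{F'|z}\Big)\Big]^{1/2}\le b_1:=\sqrt\varepsilon+\sqrt R,$$

$$\Big[\mathbb E\sum_zp_zB^2(\rho_{\mathcal S|z},A_z^2)\Big]^{1/2}\le b_2:=\sqrt\varepsilon+\sqrt{2\varepsilon}+\sqrt R,$$

$$\Big[\mathbb E\sum_{z,z'}p_{zz'}B^2(A_z^2,A_{z'}^2)\Big]^{1/2}\le b_3:=\sqrt C.$$

The square root of error (2a) is thus at most $2b_2+b_3$, and that of error (2b) is at most $b_1+b_2$.

For error (2c), exchange $F$ and $F'$ in the first estimate. In root mean square, $\rho_{\mathcal SF}$ lies within $b_1$ of

$$\sum_{z,z'}p_{zz'}A_{z'}^2\otimes\rho_{F|z'}.$$

Replacing $A_{z'}^2$ by $A_z^2$ costs $b_3$, and replacing $A_z^2$ by $\rho_{\mathcal S|z}$ costs $b_2$. Let $\xi_F^z$ be the average of $\sum_{z'}(p_{zz'}/p_z)\rho_{F|z'}$ over the fragments $F'$ disjoint from $F$. By convexity of $B^2$, the square root of error (2c) is at most $b_1+b_2+b_3$. Since $b_1\le b_2$, Eq. (14) follows.

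## READING THE RECORD THROUGH ITS OFFSPRING

Assume $3k\le N$. Averaging over triples of disjoint fragments gives a permutation-symmetric state $\omega_3$ on $\mathcal X^{\otimes3}$ that extends $\omega$. The map

$$\Phi(Y)=\mu^{-1/2}\,{\rm Tr}_{23}[\omega_3(1\otimes Y)]\,\mu^{-1/2}$$

is positive and unital, and $\Phi(Y\otimes1)=\Phi(1\otimes Y)=PY$. It turns measurements on two fictitious offspring into one measurement on their parent.

We iterate this map and take a weighted average of the results. This is the Kesten–Stigum estimator for broadcasting on a tree.$^{19}$ Trees have also been used as dynamical models of quantum Darwinism,$^{20}$ whereas ours serves only to define a measurement.

Let $Y_i$ be an orthonormal eigenbasis of $P$, with eigenvalues $\lambda_i$. Start with any finite informationally complete POVM $\{M^z\}$ on $\mathcal X$. For each $\lambda_i>1/\sqrt2$, choose real numbers $u_i(z)$ with

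$$\sum_zu_i(z)M^z=Y_i .\tag{15}$$

Pass to the next generation by setting

$$M^{(z,z')}=\Phi(M^z\otimes M^{z'}),\qquad u_i(z,z')=\frac{u_i(z)+u_i(z')}{2\lambda_i}.$$

This is again a POVM, and Eq. (15) still holds. The second moments $G_{ij}=\sum_zu_i(z)u_j(z)\,{\rm Tr}\,\mu M^z$ change according to

$$G_{ij}\longmapsto\frac{G_{ij}+(Y_i,PY_j)}{2\lambda_i\lambda_j}.$$

Since $2\lambda_i\lambda_j>1$, the iteration converges. The off-diagonal moments tend to zero, and $G_{ii}\to\lambda_i/(2\lambda_i^2-1)$.

Set $c_i=2\lambda_i^2-1$ when $\lambda_i>1/\sqrt2$, and $c_i=0$ otherwise. Let $M_F^z$ be the block of $M^z$ belonging to $F$, and use the estimates

$$z^a=\sum_ic_i\,(Y_i,T^a)\,u_i(z).$$

Write $q_i=\sum_a(Y_i,T^a)^2$ and $\Sigma=\sum_a{\rm Tr}\,\mu(T^a)^2$. Then $\sum_iq_i\le\Sigma$, and Eqs. (11) and (12) give $\Sigma-\sum_iq_i\lambda_i\le\varepsilon$.

By Eq. (15), the cross moments in every generation are

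$$\sum_{a,z}z^a\,{\rm Tr}\,\omega(M^z\otimes T^a)=\sum_iq_ic_i\lambda_i,\qquad\mathbb E\sum_{z,z'}p_{zz'}\sum_az^az'^a=\sum_iq_ic_i^2\lambda_i .$$

The mean of $\sum_a(z^a)^2$ tends to $\sum_iq_ic_i\lambda_i$. Consequently

$$R\to\Sigma-\sum_iq_ic_i\lambda_i,\qquad C\to2\sum_iq_ic_i\lambda_i(1-c_i).$$

We have $c_i\lambda_i\ge5\lambda_i-4$. This is clear when $c_i=0$, and otherwise the difference is $2(1-\lambda_i)^2(\lambda_i+2)$. Also $c_i\lambda_i(1-c_i)\le4(1-\lambda_i)$. Hence

$$\lim R\le5\varepsilon,\qquad\lim C\le8\varepsilon .$$

Equation (14) now yields

$$\delta_k\le(2+4\sqrt2+2\sqrt5)^2\,\frac8\pi\,s_k\le375\,s_k,$$

which is Eq. (4a). The dimensions affect only the number of generations needed.

## READING THE RECORD – UP TO HALF OF THE ENVIRONMENT

When $k>N/3$ there are no three disjoint fragments. Agreement between just two is not enough, since the halves of a Bell pair agree on incompatible observables. We use a longer odd cycle instead.

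Put $\ell=\lceil k/(N-2k)\rceil$ and $L=2\ell+1$. Then $Lk\le\ell N\le L(N-k)$, so there are $L$ integers between $k$ and $N-k$ whose sum is $\ell N$. Arrange the subsystems on a circle in uniformly random order, and shift an arc of length $k$ by these integers in turn. The arc returns to its starting place, and each two consecutive arcs form a uniform disjoint pair. Moreover,

$$3\le L\le\frac3{1-2k/N}.\tag{16}$$

Let $\Omega$ purify $\rho_{\mathcal E}$. Let $h\in\mathbb R^{d^2}$ have independent centred Gaussian components of variance $\theta$, with density $\gamma$, and put

$$U_F(h)=\exp\Big(i\sum_ah_aT_F^a\Big).$$

Below, $|\!|\!|\cdot|\!|\!|^2$ is the squared vector norm, summed over $a$ and averaged over $h$ and the fragments.

We move operators between commuting parties, as in the analysis of entangled games.$^{21}$ Since $|e^{ix}-e^{iy}|\le|x-y|$, Eq. (11) bounds the mean of $\|(U_F-U_{F'})\Omega\|^2$ by $2\theta\varepsilon$. Furthermore,

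$$T_F^aU_F-U_{F'}T_{F'}^a=T_F^a(U_F-U_{F'})+U_{F'}(T_F^a-T_{F'}^a).$$

Using $\sum_a(T_F^a)^2\le2$, we obtain

$$|\!|\!|(T_F^aU_F-U_{F'}T_{F'}^a)\Omega|\!|\!|\le\kappa:=2\sqrt{\theta\varepsilon}+\sqrt{2\varepsilon}.$$

The same bound holds with $F$ and $F'$ exchanged. So each step along the cycle reverses the order of the two factors, at a cost $\kappa$. The cycle is odd, and therefore

$$|\!|\!|[T_F^a,U_F(uh)]\Omega|\!|\!|\le L\kappa\qquad(0\le u\le1).\tag{17}$$

Here $u<1$ is allowed because it only reduces the variance.

Now couple the fragment to Gaussian pointers, in the manner of Arthurs and Kelly.$^{22}$ Apply the isometry $J_F:\psi\mapsto\sqrt{\gamma(h)}\,U_F(h)\psi$, and measure the commuting momenta $z^a=-i\partial/\partial h_a$. Differentiating the exponential gives

$$(z^aJ_F-J_FT_F^a)\Omega=\sqrt\gamma\,\Big(\frac{ih_a}{2\theta}U_F(h)+\int_0^1U_F((1-u)h)\,[T_F^a,U_F(uh)]\,du\Big)\Omega .$$

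The first term has norm $d/(2\sqrt\theta)$ after summing over $a$, and Eq. (17) bounds the second. Replacing $T_F$ by $T_{F'}$ costs $\sqrt{2\varepsilon}$. Thus

$$\sqrt R\le\frac d{2\sqrt\theta}+L\kappa+\sqrt{2\varepsilon}.$$

Applying both pointers, and comparing their readings through $J_FJ_{F'}T_{F'}^a\Omega$ and $J_FJ_{F'}T_F^a\Omega$, gives

$$\sqrt C\le2\sqrt R+\sqrt{2\varepsilon}.$$

If $\varepsilon=0$, let $\theta\to\infty$. Otherwise take $\theta=d/(4L\sqrt\varepsilon)$ and put $y=dL\sqrt\varepsilon$.

For $y\le1$ we have $\sqrt R\le4\sqrt y$ and $\sqrt\varepsilon\le\sqrt y/3$, so Eq. (14) gives $\delta_k\le328y$. For $y>1$ the same bound holds because $\delta_k\le2$. Inserting Eq. (16) and $\varepsilon=8s_k/\pi$ proves Eq. (4b), and completes the proof of the theorem.

## HOW GENERIC IS OBJECTIVITY?

The plot cannot be steep everywhere, because it rises by at most $H(\mathcal S)$ before its midpoint. Summing Eq. (4a) with backward differences gives, for every state,

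$$\sum_{1\le k\le N/3}\frac{\delta_k}{k+1}\le375\,H(\mathcal S).\tag{18}$$

Objectivity can therefore fail by a fixed amount only on a set of fragment sizes of logarithmic measure $O(H(\mathcal S))$, however large the environment. In particular, for $N>6$,

$$\min_{k\le N/3}\delta_k\le\frac{375\,H(\mathcal S)}{\ln(N/6)}.\tag{19}$$

The single power of $k$ in Eq. (3) is essential here. Chaining $k$ exchanges by the triangle inequality would give $k^2$, and the corresponding sum rule would force no error to vanish as $N$ grows.

Forward differences give a quantitative meaning to the redundancy ratio of Ref. 1. For $N\ge6$,

$$\sum_{1\le k\le N/3}\frac{\delta_k}{k+1}\le375\,H(\mathcal S)\Big(1-\frac{\mathcal R}N\Big).\tag{20}$$

Perfect branches were shown there to give $\mathcal R=N$. Equation (20) shows that a ratio close to $N$ forces shared classical records, with no branching structure assumed.

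Three examples show the limits of these results.

**The order of Eq. (4a) is optimal for every $k$ and $N$.** Let a qubit $\mathcal S$ form a Bell pair with one subsystem, independently of the rest. Then $s_k=2\ln2\,(k+1)/N$. A fragment contains that subsystem with probability $k/N$, and a Bell state has $B^2\ge2-\sqrt2$ from every separable state. Error (2c) gives

$$\delta_k\ge(2-\sqrt2)\,k/N\ge s_k/5 .$$

**The threshold one half cannot be raised.** Let $\mathcal S$ be maximally entangled with a quantum secret that every majority of the subsystems can recover.$^{23}$ The plot is exactly flat for $k>N/2$. Yet every such fragment is maximally entangled with $\mathcal S$, so error (2c) is at least $2-\sqrt2$.

**The rate in Eq. (19) is optimal in both $H(\mathcal S)$ and $N$.** Let $\mathcal S$ consist of $m$ independent fair bits, and put $n=\lceil\log_2N\rceil$. For each bit, independently, draw $r$ uniformly from $\{1,\dots,n\}$. Give each subsystem a copy of that bit with probability $2^{-r}$, independently, and a blank otherwise.

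For each $k\le N/3$, one value of $r$ satisfies $1/4<k2^{-r}\le1/2$. For that value, a fragment contains a copy with probability between $1-e^{-1/4}$ and $1/2$. So a given bit is present in $F'$ and absent from $F$ with probability at least $1/(6n)$. At least one bit has this property with probability at least $1-e^{-m/(6n)}$.

Such a bit is independent of any outcome obtained from $F$. In the comparison state of error (2b), its copy in $F'$ therefore disagrees with $\mathcal S$ half of the time. In the true state it never does. An event of probability $u$ in one state and zero in the other forces $B^2\ge2-2\sqrt{1-u}\ge u$. Hence

$$\delta_k\ge\tfrac12\big(1-e^{-m/(6n)}\big)\qquad\text{for all }k\le N/3 .$$

Since $H(\mathcal S)=m\ln2$, this has order $\min\{1,H(\mathcal S)/\ln N\}$, matching Eq. (19).

## SUMMARY AND CONCLUSIONS: THE SLOPE OF THE PLOT

The height of the partial information plot says how much a fragment knows about the system. A small slope certifies that this knowledge is classical and shared. The fragment may know little, or nothing, and a slightly larger one may know far more. Even so, one nearly flat step yields measurements on which observers agree and which account for the correlations their fragments have with the system.

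The agreement obtained here concerns the states that observers assign to the system. We do not claim identical raw outcomes, or a broadcast structure for the environment as a whole.

Up to one third of the environment, the error is linear in the logarithmic slope and independent of every dimension. Between one third and one half, we have proved only the weaker bound (4b). Whether its square root and its factor $d$ are necessary remains open.
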